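\documentclass[12pt]{article}
\title{Meta-valuation rings and the canonical topologies of dp-finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\dpr}{\operatorname{dp-rk}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\aaa}{\mathfrak{a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem-star}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
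\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
  We determine the canonical topologies of dp-finite fields, up to local
  equivalence. In characteristic 0, they are the topologies induced on
  dense subfields of finite local algebras over dp-finite valued fields,
  subject to one condition on the residue map. Every such algebra
  occurs, and its dimension is the weight of the topology. More
  generally, we describe all field topologies of finite weight, in every
  characteristic, by means of Artinian thickenings of valued fields. As
  an application, algebraically closed fields of characteristic 0 carry
  finitely many canonical topologies of weight $n$, up to local
  equivalence, exactly when $n \le 6$.
\end{abstract}

\section{Introduction}
An unstable field of finite dp-rank has a \emph{canonical topology}. A
basis of neighborhoods of 0 is given by the sets $X - X$, where $X$ is
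definable and has full dp-rank (\cite{II}, Corollary~5.10). Johnson showed
in \cite{II} that dp-finite fields could be classified if this were always
a V-topology. He also predicted that it is not, on account of rings such as
\begin{equation}\label{eq:dv}
  \{x \in K : v(x) \ge 0 \text{ and } v(\partial x) \ge 0\},
\end{equation}
where $v$ is a valuation and $\partial$ is a derivation. He proposed to look
for a class of ``meta-valuation rings'' wide enough to account for all
canonical topologies (\cite{II}, \S 10.3).

The fields were later classified by another route \cite{V,VI}, which
showed that the canonical topology has \emph{finite weight}. A topology has
weight at most $n$ if there is a bounded set $S$ such that, among any $n+1$
elements of the field, one is a linear combination of the others with
coefficients in $S$. Weight 1 means V-topological. In characteristic 0,
topologies of finite weight had been classified only up to weight 2
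(\cite{V}, Theorem~1.7). Here we treat all weights and identify the
meta-valuation rings.

\subsection{The canonical topologies}
By a \emph{finite local algebra} over a valued field $L$ we mean a
finite-dimensional local $L$-algebra $A$ with residue field $L$. We give $A$
its vector space topology, and write $\pi : A \to L$ for the residue map.

\begin{theorem-star}[Theorem~\ref{thm:canonical}]
  For a topological field $(K,\tau)$ of characteristic 0, the following
  are equivalent:
  \begin{enumerate}
  \item $(K,\tau)$ is locally equivalent to an unstable dp-finite field,
    possibly with extra structure, in its canonical topology.
  \item $(K,\tau)$ is locally equivalent to a dense subfield $K'$ of a
    finite local algebra $A$ over a dp-finite valued field $L$, with
    $\pi(K')$ relatively algebraically closed in $L$.
  \end{enumerate}
  In this case $\tau$ has weight $\dim_L A$.
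\end{theorem-star}

So the meta-valuation rings are the rings $K' \cap \Lambda$, where $\Lambda$
is a subring of $A$ and a lattice over the valuation ring of $L$. The ring
\eqref{eq:dv} comes from $A = L[\epsilon]/(\epsilon^2)$ and the embedding
$x \mapsto x + (\partial x)\epsilon$. There is no restriction on $A$
(Proposition~\ref{prop:exist}), and this has a concrete consequence.

\begin{theorem-star}[Theorem~\ref{thm:acf}]
  On algebraically closed fields of characteristic 0, the canonical
  topologies of weight $n$ fall into finitely many local equivalence
  classes if and only if $n \le 6$. For $n \ge 7$, infinitely many classes
  occur already in dp-rank $n$.
\end{theorem-star}

\subsection{Topologies of finite weight}
Behind these results is a structure theorem with no model-theoretic
hypotheses. A \emph{thickening} of a valued field $L$ is, roughly, a
topological local Artinian ring whose composition factors are copies of $L$
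(Definition~\ref{def:thick}). It need not be an $L$-algebra in any
continuous way.

\begin{theorem-star}[Theorems~\ref{thm:thick} and \ref{thm:split}]
  Let $(K,\tau)$ be a topological field.
  \begin{enumerate}
  \item $\tau$ has weight $n$ if and only if $(K,\tau)$ is locally
    equivalent to a dense subfield of a finite product of thickenings, of
    total length $n$.
  \item If $K$ has characteristic 0 and the V-topological coarsenings of
    $\tau$ are divisible, then the thickenings can be taken to be finite
    local algebras.
  \end{enumerate}
\end{theorem-star}

Divisibility (Definition~\ref{def:div}) holds for absolute values, for all
V-topologies on algebraically closed or real closed fields, and for
dp-finite valued fields. The passage to a locally equivalent field is
needed in the second part: Fontaine's period rings give
counterexamples on $\Qq^\alg$ (Example~\ref{ex:dr}).

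\subsection{Relation to earlier work}
Weight 1 is the theorem of D\"urbaum--Kowalsky and Fleischer that
V-topologies come from valuations and absolute values; see \cite{PZ}.
Weight 2 is due to Johnson \cite{IV,V}, and to Soto Moreno \cite{SM} in
characteristic 2. Johnson also showed that \eqref{eq:dv} occurs in dp-rank 2
\cite{IV}. According to \cite{SM}, it follows from Yang's master's thesis
that canonical topologies in positive characteristic are V-topologies. We
have not seen that thesis. Corollary~\ref{cor:perfect} recovers the result,
and we claim no novelty for it.

We use Johnson's decomposition of a topology of finite weight into local
components \cite{VI}. Lemma~\ref{lem:dense} is a version of the density
arguments in \cite{IV,VI}. Lifting derivations in an elementary extension
by means of flat modules of differentials is an idea from \cite{IV}.
Lemma~\ref{lem:smooth} is close to results of Gabber and Ramero
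(\cite{GR}, \S 6.5), and we include a proof.

\subsection{Notation and conventions}
Rings are commutative, and subrings contain 1. Topologies on fields are
Hausdorff, non-discrete, locally bounded ring topologies. A subring
$R \subsetneq K$ with $\Frac(R) = K$ defines the topology with basis
$\{cR : c \in K^\times\}$. Local equivalence is as in \cite{PZ}. It preserves
weight, and it holds between $(K,\tau)$ and $(K',\tau')$ whenever
$(K,U) \equiv (K',U')$ for some bounded neighborhoods $U, U'$ of 0.

We write $\Oo_F$ for the valuation ring of a valued field $F$. Valuations
are non-trivial, except possibly on subfields. ``Saturated'' means
sufficiently saturated and homogeneous, and ``small'' is relative to the
degree of saturation.

\section{Two easy lemmas}
A module has \emph{breadth} at most $n$ if, among any $n+1$ elements, one lies
in the submodule generated by the others. Equivalently, every finite set has
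a subset of size at most $n$ generating the same submodule. This passes to
subquotients. The breadth of a domain $R$ is the breadth of the $R$-module
$\Frac(R)$.

\begin{lemma}\label{lem:subadd}
  If $M'$ has breadth at most $a$ and $M/M'$ has breadth at most $b$, then
  $M$ has breadth at most $a+b$.
\end{lemma}
\begin{proof}
  Let $X \subseteq M$ be finite. Choose $Y \subseteq X$ of size at most $b$
  generating $X$ modulo $M'$. Write each $x \in X$ as a combination of $Y$
  plus some $x' \in M'$. Choose $Z \subseteq X$ of size at most $a$ such that
  the $z'$, for $z \in Z$, generate all the $x'$. Then $Y \cup Z$ generates
  $X$.
\end{proof}

\begin{lemma}\label{lem:chain}
  Let $K = \Frac(R)$. Let $H$ be a topological $K$-algebra with a subring
  $\Lambda \supseteq R$ such that $K\Lambda = H$ and the sets $c\Lambda$, for
  $c \in K^\times$, form a neighborhood basis of 0. Let
  $H_0 \supsetneq \cdots \supsetneq H_m$ be closed ideals. For any non-zero
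  $d \in R$, there are a non-zero $c \in R$ and $q_0,\ldots,q_{m-1} \in H$ with
  \[ dq_k \notin c\Lambda + \sum_{j \ne k} \Lambda q_j \qquad (0 \le k < m). \]
\end{lemma}
\begin{proof}
  Take $p_k \in H_k \setminus H_{k+1}$. As the ideals are closed, there is a
  non-zero $b \in R$ with $dp_k \notin H_{k+1} + b\Lambda$ for all $k$. Take a
  non-zero $\delta \in R$ with $\delta p_j \in b\Lambda$ for all $j$. Put
  $q_k = \delta^{m-k}p_k$ and $c = \delta^m b$. If the conclusion fails for $k$,
  then dividing by $\delta^{m-k}$ gives
  \[ dp_k \in \delta^k b\Lambda + \sum_{j<k} \Lambda \delta^{k-j} p_j + H_{k+1}
     \subseteq b\Lambda + H_{k+1}, \]
  a contradiction.
\end{proof}

We also need some results of Johnson. Given $K$, let $K^*$ be a saturated
elementary extension in the language naming all subsets of $K$. For a
topology $\tau$ on $K$, let $R_\tau$ be the union of the sets $S^*$ with $S$
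bounded.

\begin{fact}[\cite{VI}, Theorem~1.10 and Propositions~2.1--2.3, 2.10]\label{fact:w}
  Let $\tau$ have finite weight.
  \begin{enumerate}
  \item There are topologies $\tau_1,\ldots,\tau_r$ of finite weight such
    that the diagonal map $(K,\tau) \to \prod_i (K,\tau_i)$ is a topological
    embedding with dense image. Each $\tau_i$ has a unique V-topological
    coarsening $\sigma_i$, and the $\sigma_i$ list the V-topological
    coarsenings of $\tau$ without repetition.
  \item $R_\tau$ is a $K$-algebra whose breadth is the weight of $\tau$. It
    defines the same topology $\tau^*$ on $K^*$ as $U^*$, for any bounded
    neighborhood $U$ of 0. The passage from $\tau$ to $\tau^*$ is a local
    equivalence, jointly for any finite list of topologies.
  \item If $\tau$ has a unique V-topological coarsening $\sigma$, then the
    integral closure of $R_\tau$ is the valuation ring $R_\sigma$.
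  \end{enumerate}
\end{fact}

\section{Thickenings}
\begin{definition}\label{def:thick}
  Let $L$ be a valued field. A \emph{thickening} of $L$ of length $m$ is a
  Hausdorff topological ring $A$ with the following data:
  \begin{itemize}
  \item Closed ideals $A = A_0 \supset A_1 \supset \cdots \supset A_m = 0$, and an
    identification of topological rings $A/A_1 = L$, such that each
    $A_k/A_{k+1}$ is isomorphic to $L$ as a topological $A$-module. We write
    $\pi : A \to L$ for the quotient map.
  \item An open bounded subring $\Lambda$ with $\pi(\Lambda) = \Oo_L$.
  \end{itemize}
\end{definition}
A thickening is a local Artinian ring. Every neighborhood of 0 contains a
unit, since $\pi$ is open. So the sets $u\Lambda$, for $u \in A^\times$, form a
neighborhood basis of 0. It follows that the axioms are first-order in
$(A,\Lambda,A_1,\ldots,A_m)$.

A finite local algebra $A$ is a thickening of length $\dim_L A$. Indeed,
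take a basis $e_0 = 1, e_1, \ldots, e_{m-1}$ in which $e_1,\ldots,e_{m-1}$ span
the maximal ideal. After scaling $e_1,\ldots,e_{m-1}$, the structure constants
lie in $\Oo_L$, and we can take $\Lambda = \bigoplus_i \Oo_L e_i$. We call such
a $\Lambda$ a \emph{standard lattice}.

\begin{proposition}\label{prop:converse}
  Let $K$ be a dense subfield of a finite product $A$ of thickenings, of
  total length $n$. Let $\Lambda$ be the product of their distinguished
  subrings. Then $R = K \cap \Lambda$ defines the induced topology on $K$, and
  this topology has weight exactly $n$.
\end{proposition}
\begin{proof}
  Non-zero elements of $K$ are units of $A$, and by density they accumulate
  at 0. So the sets $c\Lambda$ with $c \in R \setminus \{0\}$ form a
  neighborhood basis, and $K\Lambda = A$. This gives the first statement.

  The $\Lambda$-module $A$ has a filtration with $n$ factors, each a valued
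  field on which $\Lambda$ acts through the valuation ring. So $A$ has
  breadth at most $n$, by Lemma~\ref{lem:subadd}. Let $x_0,\ldots,x_n$ be
  non-zero elements of $K$. After reordering, $x_0 = \sum_{j \ge 1} \lambda_j x_j$
  with $\lambda_j \in \Lambda$. For $j \ge 2$, choose $r_j \in R$ so close to
  $\lambda_j$ that $(\lambda_j - r_j)x_j \in x_1\Lambda$. Then
  \[ x_0 - \sum_{j \ge 2} r_j x_j \in K \cap x_1\Lambda = x_1 R. \]
  Thus the weight is at most $n$.

  On the other hand, $A$ has a chain of closed ideals of length $n$. Given a
  non-zero $d \in R$, take $c$ and $q_0,\ldots,q_{n-1}$ from
  Lemma~\ref{lem:chain}, and choose $x_k \in K \cap (q_k + c\Lambda)$. Then
  $x_k \notin \sum_{j \ne k} d^{-1}R x_j$ for each $k$. Every bounded set lies in
  some $d^{-1}R$, so the weight exceeds $n-1$.
\end{proof}

\begin{example}\label{ex:dr}
  Let $A = B_{\mathrm{dR}}^+/(\xi^n)$, where $\xi$ generates the kernel of
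  Fontaine's map $A_{\mathrm{inf}} \to \Oo_{\mathbb{C}_p}$. With
  $\Lambda = A_{\mathrm{inf}}/(\xi^n)$, this is a thickening of $\mathbb{C}_p$ of
  length $n$. By a theorem of Colmez \cite{Colmez}, $\Qq_p^\alg$ is dense in
  $A$, and hence so is $\Qq^\alg$. So $\Qq^\alg$ has a topology of weight $n$ with
  completion $A$.

  For $n \ge 2$, this topology does not come from a dense embedding of
  $\Qq^\alg$ itself into a product of finite local algebras. Such an embedding
  would land in the product of the ground fields, because simple roots
  lift uniquely. The completion would then be reduced.
\end{example}

\section{Completions}
\begin{definition}
  A ring $R \subsetneq K = \Frac(R)$ is \emph{tight of weight $n$} if $R$ has
  breadth $n$, its topology has weight $n$, and its integral closure $\Oo$ is a
  valuation ring.
\end{definition}
The second condition says that for every $c \in K^\times$ there are
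$x_1,\ldots,x_n \in K$ with
\begin{equation}\label{eq:margin}
  cx_i \notin \sum_{j \ne i} R x_j \qquad (1 \le i \le n).
\end{equation}
If $x \in \Oo$, then the finite $R$-module $R[x]$ has $n$ generators. By
Cayley--Hamilton, $x$ satisfies a monic equation of degree $n$ over $R$. So
$\Oo$ is definable, and tightness is a first-order property of $(K,R)$.
Applying such an equation to $x/\varepsilon$ shows that
\begin{equation}\label{eq:nil}
  x \in R \cap \varepsilon\Oo \implies x^n \in \varepsilon R
  \qquad (0 \ne \varepsilon \in R).
\end{equation}

\begin{lemma}\label{lem:dense}
  If $R$ is tight, then $\Oo = R + \varepsilon\Oo$ for every non-zero
  $\varepsilon \in \Oo$.
\end{lemma}
\begin{proof}
  Let $\mm$ be the maximal ideal of $\Oo$. We may assume
  $\varepsilon \in R \cap \mm$. Fix $z \in \Oo$ and a non-zero $d \in R$ with
  $dz \in R$. Take $x_1,\ldots,x_n$ satisfying \eqref{eq:margin} for
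  $c = d\varepsilon$. After reordering and scaling, $x_1 = 1$ and all $x_i \in \Oo$.
  One of the $n+1$ elements
  \[ z, \quad 1, \quad \varepsilon x_2, \quad \ldots, \quad \varepsilon x_n \]
  is an $R$-linear combination of the others. It is not $\varepsilon x_i$, since
  multiplying the relation by $d$ would contradict \eqref{eq:margin}. If it
  is $z$, we are done. Otherwise $1 \in rz + \varepsilon\Oo$ for some $r \in R$.
  Then $r$ is a unit of $\Oo$, hence of $R$ by integrality, and
  $z \in r^{-1} + \varepsilon\Oo$.
\end{proof}

\begin{proposition}\label{prop:completion}
  Let $R$ be tight of weight $n$, and suppose that 0 has a countable
  neighborhood basis. Let $A$ be the completion of $K$ with respect to $R$,
  and let $L$ be its completion with respect to $\Oo$. Then $A$ is a thickening
  of $L$ of length $n$.
\end{proposition}
\begin{proof}
  Let $\Lambda$ be the closure of $R$ in $A$. Let $\pi : A \to L$ be the
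  continuous extension of the identity. For non-zero $c \in R$, the module
  $A/c\Lambda \cong K/cR$ has breadth at most $n$. By Lemma~\ref{lem:chain}
  with $d = 1$, chains of closed ideals in $A$ have length at most $n$.

  Choose $c_0 = 1$ and non-zero $c_{k+1} \in c_kR$ so that the $c_kR$ form a
  neighborhood basis. By Lemma~\ref{lem:dense},
  $c_k\Oo_L = c_kR + c_{k+1}\Oo_L$. So every element of $\Oo_L$ is the sum of a
  series $\sum_k c_kr_k$ with $r_k \in R$. This series also converges in
  $\Lambda$. Therefore $\pi(\Lambda) = \Oo_L$, and $\pi$ is surjective and open.

  Let $N = \ker\pi$. An element $a \in N \cap \Lambda$ is a limit of elements of
  $R$ which tend to 0 in $L$. By \eqref{eq:nil}, $a^n = 0$. After scaling, the
  same holds for all $a \in N$.

  We claim that $N^n = 0$. Suppose $a_1 \cdots a_n \ne 0$ with $a_i \in N$. Let
  $H_k$ be the closure of $a_1 \cdots a_kA$, for $0 \le k \le n$. If
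  $H_k = H_{k+1}$, then $H_k$ is the closure of $a_{k+1}H_k$. Iterating, $H_k$ is
  the closure of $a_{k+1}^nH_k = 0$, which is absurd. So
  $H_0 \supsetneq \cdots \supsetneq H_n \supsetneq 0$. This chain is too long,
  proving the claim.

  Let $N_k$ be the closure of $N^k$. Each $N_k/N_{k+1}$ is a Hausdorff
  topological vector space over $A/N = L$. As $L$ is complete, its
  finite-dimensional subspaces are closed and carry the usual topology
  (\cite{Bourbaki}, VI, \S 5.2). Their preimages are closed ideals of $A$. So
  the dimensions of the $N_k/N_{k+1}$ have sum at most $n$, and refining the
  filtration makes $A$ a thickening. Its length is $n$ by
  Proposition~\ref{prop:converse}.
\end{proof}

\begin{theorem}\label{thm:thick}
  A topology $\tau$ on $K$ has weight $n$ if and only if $(K,\tau)$ is
  locally equivalent to a dense subfield $K'$ of a finite product of
  thickenings, of total length $n$.

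  In this case one can arrange to have one factor for each V-topological
  coarsening $\sigma_i$, thickening the completion of a valued field
  $(K',\Oo_i) \succeq (K^*,R_{\sigma_i})$.
\end{theorem}
\begin{proof}
  One direction is Proposition~\ref{prop:converse}. For the other, take
  $\tau_1,\ldots,\tau_r$ from Fact~\ref{fact:w}. By parts 2 and 3 of that fact,
  each $R_{\tau_i}$ is tight, with integral closure $R_{\sigma_i}$.

  Build an elementary chain of length $\omega$ over
  $(K^*,R_{\tau_1},\ldots,R_{\tau_r})$. At each step add, for each $i$, a non-zero
  element that is infinitesimal over the previous model in the $i$th
  topology. In the union $K'$, all $r$ topologies have countable neighborhood
  bases. The diagonal of $K'$ is still dense in their product, and the
  topology induced on it is locally equivalent to $\tau$. Apply
  Proposition~\ref{prop:completion} to each factor. The total length is $n$ by
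  Proposition~\ref{prop:converse}.
\end{proof}

\begin{corollary}\label{cor:perfect}
  On a perfect field of characteristic $p > 0$, every topology of finite
  weight is generated by finitely many independent V-topologies.
\end{corollary}
\begin{proof}
  By Fact~\ref{fact:w} and Theorem~\ref{thm:thick}, it suffices to show that a
  perfect dense subfield $K$ of a single thickening $A$ has a V-topology. Let
  $q$ be a power of $p$ that is at least the length of $A$. Suppose $x \in K$ and
  $\pi(x) \in \Oo_L$. Then $x^{1/q} = \lambda + \nu$ with $\lambda \in \Lambda$ and
  $\nu \in \ker\pi$. So $x = \lambda^q \in \Lambda$. Thus $K \cap \Lambda$ is the
  valuation ring $K \cap \pi^{-1}(\Oo_L)$.
\end{proof}

\section{Coefficient fields}\label{sec:coeff}
In this section, all valued fields have residue characteristic 0. We want a
section of $\Lambda \to \Oo_L$. Saturation lifts any small subring of $\Oo_L$
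into a larger model. The difficulty is that the new elements of that model
must be lifted in turn, compatibly with the earlier choices.

For an extension of valued fields $F \subseteq E$, let $\Ll_{E/F}$ be the
cotangent complex of $\Oo_F \to \Oo_E$. Call the extension \emph{weakly smooth}
if $\Ll_{E/F}$ is quasi-isomorphic to a flat (equivalently, torsion-free)
module in degree 0. This property is preserved in towers, by the
transitivity triangle, and in directed unions.

\begin{lemma}\label{lem:smooth}
  If $F$ and $E$ have divisible value groups, then $F \subseteq E$ is weakly
  smooth.
\end{lemma}
\begin{proof}
  The strict henselization of $\Oo_F$ is a henselian valuation ring with
  divisible value group and algebraically closed residue field of
  characteristic 0. So its fraction field is algebraically closed. Hence
  $\Oo_F \to \Oo_{F^\alg}$ is ind-\'etale and $\Ll_{F^\alg/F} = 0$. The same holds
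  for $E$. Therefore
  \[ \Ll_{E/F} \otimes_{\Oo_E} \Oo_{E^\alg} \simeq \Ll_{E^\alg/F^\alg}. \]
  By faithful flatness we may assume that $F$ and $E$ are algebraically
  closed. By transfinite induction we may assume $E = F(x)^\alg$. It now
  suffices to find a field $F(x) \subseteq E_0 \subseteq E$ with divisible value
  group that is weakly smooth over $F$. There are three cases.

  \emph{Case 1: the values $v(x-a)$, for $a \in F$, have no maximum.} Then
  $F(x)/F$ is immediate; take $E_0 = F(x)$. For $a,b \in F$ with $v(b) = v(x-a)$,
  consider the polynomial ring $\Oo_F[(x-a)/b]$. These rings increase with
  $v(b)$. If $a$ is closer to $x$ than $a'$ is, then $(x-a')/(a-a')$ lies in
  $\Oo_F[(x-a)/b]$ and is a unit of $\Oo_{E_0}$. By factoring polynomials, we see
  that $\Oo_{E_0}$ is a localization of the union of these rings. So $E_0/F$ is
  weakly smooth.

  \emph{Case 2: some $z = (x-a)/b$ has residue transcendental over the
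  residue field of $F$.} Take $E_0 = F(z)$. Then $\Oo_{E_0}$ is a localization of
  $\Oo_F[z]$.

  \emph{Case 3: some $y = x-a$ has $v(y) \notin vF$.} Let $E_0$ be generated over
  $F$ by a compatible system of roots of $y$. Each root again has value
  outside $vF$, so it is enough to show that $F(y)/F$ is weakly smooth.

  Consider the directed family of rings
  \[ C_{a,b} = \Oo_F[y/a,\ b/y], \qquad a,b \in F^\times, \quad v(a) < v(y) < v(b). \]
  If no such $a$ exists, or no such $b$, omit the corresponding generator.
  Every monomial $cy^i$ of non-negative value lies in some $C_{a,b}$, since $F$
  is algebraically closed. Monomials of different degrees have different
  values. So $\Oo' = \Oo_{F(y)}$ is a localization of $\bigcup C_{a,b}$. If a
  generator was omitted, the $C_{a,b}$ are polynomial rings and we are done.

  Otherwise, put $u = y/a$, $w = b/y$ and $\varpi = b/a$. Then
  $C_{a,b} \cong \Oo_F[U,W]/(UW - \varpi)$. Its cotangent complex, tensored with
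  $\Oo'$, is
  \[ \Oo' \longrightarrow \Oo'\,du \oplus \Oo'\,dw, \qquad 1 \mapsto w\,du + u\,dw. \]
  This map is injective. It remains to see that the torsion in its cokernel
  dies in the direct limit.

  We have $v(u) \ne v(w)$, because $v(y) \notin vF$. By symmetry assume
  $v(w) < v(u)$. The torsion is then generated by $\theta = du + (u/w)\,dw$. Take
  $\rho \in F$ with $\rho^2 = \varpi$, so that $v(w) < v(\rho) < v(u)$. The ring
  $C_{a\rho,b}$ belongs to our family. Its generators are $u' = u/\rho$ and $w$,
  with $u'w = \rho$. There $\theta$ becomes
  \[ \rho\,du' + \frac{\rho u'}{w}\,dw = u'\,(w\,du' + u'\,dw) = 0. \qedhere \]
\end{proof}

Now let $(A,\Lambda,A_1,\ldots,A_m)$ be a saturated thickening of a field $L$
with divisible value group. We allow extra structure. A \emph{partial
section} on a small subfield $F \subseteq L$ is a ring homomorphism
$s : \Oo_F \to \Lambda$ such that $\pi \circ s$ is the inclusion. It extends
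uniquely to $F \to A$, because elements with non-zero residue are units.

\begin{lemma}\label{lem:lift}
  Let $F \subseteq E \subseteq L$ be small subfields with divisible value groups.
  Every partial section on $F$ extends to $E$.
\end{lemma}
\begin{proof}
  Put $\Lambda_k = \Lambda \cap A_k$, and view $\Lambda$ as an $\Oo_F$-algebra via
  the given section. We start with the inclusion $\Oo_E \to \Lambda/\Lambda_1$. It
  suffices to lift any $\Oo_F$-algebra map $f : \Oo_E \to \Lambda/\Lambda_k$ that
  lies over this inclusion to $\Lambda/\Lambda_{k+1}$.

  The kernel $M = \Lambda_k/\Lambda_{k+1}$ has square zero and is a definable
  $\Oo_L$-module. Write $\Oo_E = P/\aaa$, where $P$ is a polynomial
  $\Oo_F$-algebra in a small set of variables $X_i$. Lift $f$ to
  $g : P \to \Lambda/\Lambda_{k+1}$. Then $g$ induces an $\Oo_E$-linear map
  $\aaa/\aaa^2 \to M$. By Lemma~\ref{lem:smooth}, the sequence
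  \[ 0 \to \aaa/\aaa^2 \to \bigoplus_i \Oo_E\,dX_i \to \Omega_{\Oo_E/\Oo_F} \to 0 \]
  is exact with flat cokernel, hence pure exact. Consider the linear system
  \[ \sum_i \frac{\partial h}{\partial X_i}\, m_i = g(h) \qquad (h \in \aaa) \]
  in unknowns $m_i \in M$. With the class of $h$ in place of $g(h)$, it has the
  solution $m_i = dX_i$ in the middle term. By purity, each finite subsystem
  then has a solution in $\aaa/\aaa^2$. Applying $g$ gives a solution in $M$. By
  saturation, the whole system has a solution. The homomorphism
  $X_i \mapsto g(X_i) - m_i$ kills $\aaa$ and lifts $f$.
\end{proof}

\begin{corollary}\label{cor:total}
  Let $s$ be a partial section on a small field $F$ with divisible value
  group. There is a small elementary submodel $\mathcal{M}$ containing $F$, and
  any prescribed small set, such that $s$ extends to a section
  $\Oo_L(\mathcal{M}) \to \Lambda(\mathcal{M})$.
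\end{corollary}
\begin{proof}
  Build an elementary chain $\mathcal{M}_0 \preceq \mathcal{M}_1 \preceq \cdots$ of
  small submodels. At stage $j$, extend the section to $L(\mathcal{M}_j)$ by
  Lemma~\ref{lem:lift}, and choose $\mathcal{M}_{j+1}$ to contain its values.
  Take the union.
\end{proof}

\begin{proposition}\label{prop:split}
  Let $A$ be a thickening of a field $L$ with divisible value group and
  residue characteristic 0. In some elementary extension, with any extra
  structure, $A$ is a finite local $L$-algebra and has the vector space
  topology.
\end{proposition}
\begin{proof}
  The ring $\Lambda$ contains $\Qq$, since $\Lambda \to \Oo_L$ has nilpotent
  kernel. Apply Corollary~\ref{cor:total} to $F = \Qq$. We may thus assume there
  is a section $s : \Oo_L \to \Lambda$, which makes $A$ an $L$-algebra.

  Choose $e_k \in (\Lambda \cap A_k) \setminus A_{k+1}$ for $k < m$. These form an
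  $L$-basis. Let $\Lambda' = \bigoplus_k s(\Oo_L)e_k \subseteq \Lambda$. The image
  of $\Lambda \cap A_k$ in $A_k/A_{k+1}$ is bounded. So there is a non-zero
  $c \in \Oo_L$ with
  \[ s(c)(\Lambda \cap A_k) \subseteq s(\Oo_L)e_k + (\Lambda \cap A_{k+1})
     \qquad (k < m). \]
  Hence $s(c)^m\Lambda \subseteq \Lambda'$, and $\Lambda'$ is open. For any unit $u$,
  there is $b \in L^\times$ with $s(b)u^{-1} \in \Lambda'$, so that
  $s(b)\Lambda' \subseteq u\Lambda$. Therefore the sets $s(b)\Lambda'$ form a
  neighborhood basis of 0.
\end{proof}

\begin{definition}\label{def:div}
  A V-topology on $K$ is \emph{divisible} if, for every $m \ge 1$, there is a
  bounded set $S$ such that each $x \in K^\times$ can be written as $uy^m$ with
  $u, u^{-1} \in S$.
\end{definition}
It is enough to check this for prime $m$. For a bounded neighborhood $U$ of 0,
divisibility is expressed by first-order sentences about $(K,U)$. If $\sigma$
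is divisible, then $R_\sigma$ has divisible value group.

\begin{theorem}\label{thm:split}
  Let $\tau$ be a topology of weight $n$ on a field $K$ of characteristic 0.
  Suppose its V-topological coarsenings $\sigma_1,\ldots,\sigma_r$ are divisible.
  Then $(K,\tau)$ is locally equivalent to a dense subfield of
  $A^{(1)} \times \cdots \times A^{(r)}$, where $A^{(i)}$ is a finite local algebra
  over a valued field $L_i$ and $\sum_i \dim_{L_i} A^{(i)} = n$.
\end{theorem}
\begin{proof}
  Each $R_{\sigma_i}$ contains $\Qq$ and has divisible value group. So the valued
  fields in Theorem~\ref{thm:thick} have residue characteristic 0 and
  divisible value groups. Apply Proposition~\ref{prop:split}, with the dense
  subfield named by a predicate. The chain in Corollary~\ref{cor:total} can be
  built for all $r$ factors at once.
\end{proof}

\section{Definable sets}\label{sec:def}
We now bound the dp-rank of dense subfields of finite local algebras.

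Let $L$ be a saturated henselian valued field with residue characteristic 0
and divisible value group. Let $k \subseteq L$ be a small subfield, and let $B$
be a finite local $k$-algebra. Fix a basis $e_0 = 1, e_1, \ldots, e_{n-1}$ of $B$
giving a standard lattice. Put
\[ A = B \otimes_k L, \qquad \Lambda = \bigoplus_i \Oo_L e_i, \qquad N = \ker\pi. \]
Let $\Aa$ be the ring $A$, with a predicate for $\Lambda$ and constants for the
elements of $B$. The structure $\Aa$ is definable in the valued field $L$ over
$k$, and the topology of $A$ is definable in $\Aa$. It is important that the
coefficient field $L \subseteq A$ is \emph{not} named in $\Aa$.

We use a standard consequence of the elimination of field quantifiers
relative to $\mathrm{RV}$ \cite{Flenner}. A subset of $L^r$ definable over a
subfield is locally constant outside a proper Zariski closed set defined over
that subfield. Here a set is \emph{locally constant} at a point if the point
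is not in its boundary. In particular, boundaries of definable sets are
nowhere dense.

\begin{lemma}\label{lem:key}
  Let $X \subseteq A^m$ be 0-definable in $\Aa$. Let $\vec z \in A^m$, and suppose
  that $\pi(z_1),\ldots,\pi(z_m)$ are algebraically independent over $k$. Then $X$
  is locally constant at $\vec z$.
\end{lemma}
The other coordinates of $\vec z$ may satisfy algebraic relations. The idea is
to destroy these relations by changing the coefficient field.
\begin{proof}
  Write $z_j = \sum_i z_{ji}e_i$ and $x_j = z_{j0} = \pi(z_j)$. Take a small
  $F \preceq L$ containing $k$ and all $z_{ji}$. Extend $x_1,\ldots,x_m$ to a
  transcendence basis of $F/k$. Let $\partial_1,\ldots,\partial_m$ be the partial
  derivatives with respect to $x_1,\ldots,x_m$.

  By saturation, choose $\nu_1,\ldots,\nu_m \in N$ whose $m(n-1)$ coordinates are
  algebraically independent over $F$ and have values greater than $vF$. The
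  finite Taylor series
  \[ s(a) = \sum_\mu \frac{\partial^\mu a}{\mu!}\,\nu^\mu \]
  defines a $k$-algebra map $F \to A$. We have $s(a) - a \in N \cap \Lambda$ for all
  $a \in F$, so $s$ is a partial section. By Corollary~\ref{cor:total}, it extends
  to a section on an elementary submodel. Work in that submodel, and define
  \[ \alpha\Bigl(\sum_i a_ie_i\Bigr) = \sum_i s(a_i)e_i. \]
  This is a ring endomorphism of $A$, since $s$ fixes the structure constants.
  It fixes $B$ and maps $\Lambda$ into itself. The additive map
  $\alpha - \mathrm{id}$ sends $N^r$ into $N^{r+1}$, so it is nilpotent. Hence
  $\alpha$ is invertible and its inverse preserves $\Lambda$. Thus $\alpha$ is an
  automorphism of $\Aa$. It preserves $X$ and is a homeomorphism.

  We have
  \[ \alpha(z_j) - z_j = \nu_j + \sum_{i \ge 1} \bigl(s(z_{ji}) - z_{ji}\bigr)e_i. \]
  As a function of $\vec\nu$, the right side is a polynomial map $\Phi$ over $F$.
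  If $\vec\nu$ is changed by elements of $N^r$, then $\Phi(\vec\nu) - \vec\nu$ changes
  by elements of $N^{r+1}$. So $\vec\nu$ can be recovered from $\Phi(\vec\nu)$ by
  finitely many polynomial substitutions over $F$. The $m(n-1)$ nilpotent
  coordinates of $\alpha(\vec z)$ are therefore algebraically independent over
  $F$. The remaining coordinates are $x_1,\ldots,x_m \in F$.

  So all $mn$ coordinates of $\alpha(\vec z)$ are algebraically independent over
  $k$. As $X$ is $k$-definable in $L$, it is locally constant at $\alpha(\vec z)$,
  hence at $\vec z$.
\end{proof}

Fix a subfield $K_0 \subseteq B$. Call a subfield $K \subseteq A$ \emph{admissible}
if
\begin{itemize}
\item $K$ is dense in $A$ and contains $K_0$,
\item $\pi(K)$ is relatively algebraically closed in $L$,
\item $\pi(K)$ is algebraically independent from $k$ over $\pi(K_0)$, and
\item the structure $(L,A,K)$ is saturated.
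\end{itemize}

\begin{lemma}\label{lem:params}
  Let $K$ be admissible and let $K_0 \subseteq F \subseteq K$ be a subfield. Let
  $X \subseteq A$ be definable over $F$ in $\Aa$. If $z \in A$ and $\pi(z)$ is
  transcendental over $k\,\pi(F)$, then $X$ is locally constant at $z$.
\end{lemma}
\begin{proof}
  The parameters of $X$ are algebraic over $K_0(\vec a)$, for some tuple $\vec a$
  from $F$ that is algebraically independent over $K_0$. Then
  $\pi(\vec a), \pi(z)$ are algebraically independent over $k$. A separable
  polynomial over $K_0(\vec a)$ has finitely many roots in $A$, since a root is
  determined by its residue. So $X$ has finitely many conjugates over $\vec a$
  in $\Aa$.

  The union $Y$ of their boundaries is $\vec a$-definable and nowhere dense.
  By Lemma~\ref{lem:key} applied to the tuple $(\vec a,z)$, the set $Y$ is locally
  constant at $z$. Therefore $z \notin Y$.
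\end{proof}

\begin{lemma}\label{lem:bnf}
  Let $(L,A,K)$ and $(L',A',K')$ be as above, with the same $k$, $B$, basis and
  $K_0$, and with $K$, $K'$ admissible. Consider the isomorphisms $f : F \to F'$
  over $K_0$, between small subfields of $K$ and $K'$, that are partial
  elementary maps from $\Aa$ to $\Aa'$. These have the back-and-forth property.
  In particular, they are partial elementary maps from $(K, K \cap \Lambda)$ to
  $(K', K' \cap \Lambda')$.
\end{lemma}
\begin{proof}
  Let $y \in K$. Let $p$ be the image under $f$ of the type of $y$ over $F$ in
  $\Aa$, and let $z \in A'$ realize $p$. It suffices to realize $p$ in $K'$.

  Suppose $y$ is algebraic over $F$. Then $z$ is a root of a separable polynomial
  over $F'$. As $\pi(K')$ is relatively algebraically closed, $\pi(z) = \pi(y')$
  for some $y' \in K'$. Then $y'$ is a root of the same polynomial with the same
  residue, so $z = y'$.

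  Suppose $y$ is transcendental over $F$. By admissibility, $\pi(y)$ is
  transcendental over $k\,\pi(F)$. This says that certain polynomial
  expressions in $y$, $F$ and $k$ are units, so it is recorded in the type. Thus
  $\pi(z)$ is transcendental over $k\,\pi(F')$. By Lemma~\ref{lem:params}, every
  formula in $p$ defines a neighborhood of $z$, which meets $K'$ by density. By
  saturation, $p$ is realized in $K'$.
\end{proof}

We now drop the standing assumptions of this section.

\begin{theorem}\label{thm:transfer}
  Let $L$ be a henselian valued field with residue characteristic 0 and
  divisible value group. Let $A$ be a finite local $L$-algebra of dimension $n$,
  with a standard lattice $\Lambda$. Let $K \subseteq A$ be a dense subfield with
  $\pi(K)$ relatively algebraically closed in $L$, and put $R = K \cap \Lambda$.
  \begin{enumerate}
  \item Every set definable in $(K,+,\cdot,R)$ is the trace of a set definable in
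    $(A,+,\cdot,\Lambda)$, uniformly in parameters.
  \item Every infinite definable subset of $K$ has non-empty interior.
  \item If the valued field $L$ is dp-finite, then
    $\dpr(K,+,\cdot,R) \le n \cdot \dpr(L)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Take a saturated elementary extension $(L^*,A^*,K^*)$ of $(L,A,K)$. Put
  $k = L$, $B = A$ and $K_0 = K$. By elementarity, $\pi(K^*)$ and $L$ are linearly
  disjoint over $\pi(K)$. So $K^*$ is admissible.

  By Lemma~\ref{lem:bnf}, the type of a tuple from $K^*$ in $(K^*,R^*)$ is
  determined by its type in $\Aa^*$. Compactness gives the first point. An
  infinite definable subset of $K^*$ contains an element transcendental over $K$
  and its parameters. That element is an interior point, by
  Lemma~\ref{lem:params}. This gives the second point.

  By the first point, an ict-pattern in $K^*$ yields one of the same depth in
  $A^* \cong (L^*)^n$. The third point follows by subadditivity of dp-rank
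  \cite{KOU}.
\end{proof}

\section{The classification}
\begin{fact}[\cite{VI}, Theorems~1.1, 1.5 and Fact~1.7]\label{fact:dp}
  Dp-finite valued fields are henselian. The canonical topology of an unstable
  dp-finite field $K$ has weight at most $\dpr(K)$. It has a unique
  V-topological coarsening, and this coarsening is definable.
\end{fact}

We also use the fact that naming externally definable sets does not increase
dp-rank. This applies to $R_\sigma$ when $\sigma$ is definable, since $R_\sigma$ is
then a directed union of uniformly definable sets.

\begin{lemma}\label{lem:dpdiv}
  The topology of a dp-finite valued field is divisible.
\end{lemma}
\begin{proof}
  The value group $\Gamma$ is dp-finite, so it has bounded regular rank
  \cite{Farre,HH}. Thus for each prime $p$ there is a proper convex subgroup
  $\Delta$ with $\Gamma/\Delta$ $p$-regular: every interval with at least $p$
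  elements contains a multiple of $p$. Take $\gamma > \Delta$. Then every element
  of $\Gamma$ is within $(p+1)\gamma$ of $p\Gamma$, which is what we need.
\end{proof}

\begin{theorem}\label{thm:canonical}
  For a topological field $(K,\tau)$ of characteristic 0, the following are
  equivalent:
  \begin{enumerate}
  \item $(K,\tau)$ is locally equivalent to an unstable dp-finite field, possibly
    with extra structure, in its canonical topology.
  \item $(K,\tau)$ is locally equivalent to a dense subfield $K'$ of a finite local
    algebra $A$ over a dp-finite valued field $L$, with $\pi(K')$ relatively
    algebraically closed in $L$.
  \end{enumerate}
  If they hold, one can arrange in (2) that $L$ has residue characteristic 0 and
  $\pi(K') \preceq L$. Given any $L$ and $A$ as in (2), the weight of $\tau$ is
  $n = \dim_L A$, and the structure in (1) can be chosen to have dp-rank between
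  $n$ and $n \cdot \dpr(L)$.
\end{theorem}
\begin{proof}
  Assume (1). We may suppose that $\tau$ is itself canonical. Let $\sigma$ be its
  unique V-topological coarsening. The valued field $(K^*,R_\sigma)$ is
  dp-finite, hence henselian, and has residue characteristic 0. By
  Lemma~\ref{lem:dpdiv}, $\sigma^*$ is divisible, and so $\sigma$ is divisible.

  Theorem~\ref{thm:thick} gives $(K',\Oo) \succeq (K^*,R_\sigma)$, dense in a
  thickening $A$ of its completion $L$. The field $L$ is a henselian immediate
  extension of $K'$. So $\pi(K') \preceq L$ by the Ax--Kochen--Ershov theorem. In
  particular, $L$ is dp-finite and $\pi(K')$ is relatively algebraically closed in
  it. These properties persist in the elementary extension provided by
  Proposition~\ref{prop:split}. This proves (2).

  Assume (2). The weight is $n$ by Proposition~\ref{prop:converse}. Pass to a
  saturated elementary extension of $(L,A,K')$, and replace the valuation ring by
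  the ring of elements bounded over the original $L$. This changes neither the
  local theory nor the topology of the extension, and it does not increase
  $\dpr(L)$. By Fact~\ref{fact:dp} and Lemma~\ref{lem:dpdiv}, the new valuation is
  henselian, with residue characteristic 0 and divisible value group.

  Let $\Lambda$ be a standard lattice for the new valuation, and put
  $R = K' \cap \Lambda$. By Theorem~\ref{thm:transfer}, $(K',R)$ has dp-rank at most
  $n \cdot \dpr(L)$. It is unstable, because divisibility in $R$ has infinite
  chains.

  It remains to identify its canonical topology. In a saturated model, any small
  set can be scaled into $R$. Applying this to the witnesses of an ict-pattern
  shows that $R$ has full dp-rank. So each $cR = cR - cR$ is a canonical
  neighborhood of 0. Conversely, a definable set $X$ of full rank has interior in
  the topology defined by $R$, by Theorem~\ref{thm:transfer}. So $X - X$ contains
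  some $cR$. The two topologies therefore agree. The lower bound on dp-rank is
  Fact~\ref{fact:dp}.
\end{proof}

Infinite dp-finite fields are perfect. So Corollary~\ref{cor:perfect} and
Fact~\ref{fact:dp} cover positive characteristic, where the canonical topology is
a V-topology. In characteristic 0, every algebra occurs:

\begin{proposition}\label{prop:exist}
  Let $L$ be an uncountable valued field of characteristic 0, and let $A$ be a
  finite local $L$-algebra. There is a dense subfield $K \subseteq A$ with
  $\pi(K) = L$.
\end{proposition}
\begin{proof}
  The topology of $A$ has a basis of non-empty open sets $U_\beta$, indexed by
  $\beta < |L|$. Each $\pi(U_\beta)$ has cardinality $|L|$. So we can recursively
  choose $z_\beta \in U_\beta$ with the $\pi(z_\beta)$ algebraically independent over
  $\Qq$. Extend the $\pi(z_\beta)$ to a transcendence basis of $L$, and lift the new
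  basis elements arbitrarily. Simple roots lift uniquely to $A$, so these choices
  extend to a section $L \to A$. Let $K$ be its image.
\end{proof}

\subsection{Algebraically closed fields}
Let $B$ be a finite local $\Qq^\alg$-algebra. Say that a topological field has
\emph{type $B$} if it is an algebraically closed dense subfield of
$B \otimes_{\Qq^\alg} L$, for some algebraically closed valued field $L$ of residue
characteristic 0.

\begin{proposition}\label{prop:types}
  Fields of types $B_1$ and $B_2$ are locally equivalent if and only if $B_1$ and
  $B_2$ are isomorphic as rings.
\end{proposition}
\begin{proof}
  A ring isomorphism $B_1 \to B_2$ is semilinear over an automorphism of
  $\Qq^\alg$. After twisting the embedding of $\Qq^\alg$, we may assume
  $B_1 = B_2 = B$. Pass to saturated models, and take $k = K_0 = \Qq^\alg$ in
  \S\ref{sec:def}. Both fields are admissible. The two structures $\Aa$ are
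  elementarily equivalent, by quantifier elimination in ACVF. So the system in
  Lemma~\ref{lem:bnf} is non-empty, and the fields are locally equivalent.

  Conversely, locally equivalent fields have isomorphic ultrapowers (\cite{PZ},
  \S 1). These still have types $B_1$ and $B_2$. Taking completions gives a ring
  isomorphism
  \[ \varphi : B_1 \otimes E_1 \to B_2 \otimes E_2, \]
  where $E_1, E_2$ are fields and the tensor products are over $\Qq^\alg$. After
  twisting $B_1$, we may assume that $\varphi$ is $\Qq^\alg$-linear. Then
  $\varphi|_{B_1}$ extends to an $E_2$-algebra map
  $B_1 \otimes E_2 \to B_2 \otimes E_2$. It is surjective, because the image of the
  maximal ideal of $B_1$ generates the maximal ideal of the target. The lengths
  agree, so it is an isomorphism. By the Nullstellensatz, $B_1 \cong B_2$.
\end{proof}

\begin{theorem}\label{thm:acf}
  Consider canonical topologies of weight $n$ on unstable dp-finite expansions of
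  algebraically closed fields of characteristic 0, up to local equivalence.
  \begin{enumerate}
  \item For $n \le 6$, they correspond bijectively to the $n$-dimensional local
    $\Qq^\alg$-algebras up to ring isomorphism. There are finitely many.
  \item For $n \ge 7$, there are infinitely many, even among structures of dp-rank
    $n$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  ACVF is dp-minimal. By Proposition~\ref{prop:exist} and
  Theorem~\ref{thm:canonical}, each $B$ of dimension $n$ therefore gives a canonical
  topology of weight $n$ in dp-rank $n$. Proposition~\ref{prop:types} says when two
  of these are locally equivalent.

  Conversely, by Theorem~\ref{thm:canonical}, any topology under consideration
  comes from an $n$-dimensional finite local algebra $A$ over an algebraically
  closed valued field $L$ of residue characteristic 0. For $n \le 6$, there are
  only finitely many $n$-dimensional algebras over $\Qq^\alg$ \cite{Poonen}. Their
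  orbits cover the variety of algebra structures, so $A \cong B \otimes L$ for one
  of them. This proves the first point.

  For $n \ge 7$, put $d = n-3$. Consider the local algebras whose maximal ideal
  $\mm$ satisfies $\dim \mm/\mm^2 = d$, $\dim \mm^2 = 2$ and $\mm^3 = 0$. They
  correspond to the $\mathrm{PGL}_d$-orbits on a Grassmannian of dimension
  $d(d+1) - 4$. This exceeds $d^2 - 1$, since $d \ge 4$. So there are infinitely many
  orbits over $\Qq^\alg$. Each algebra is defined over a number field, and hence has
  only finitely many Galois twists. So infinitely many ring isomorphism types
  occur.
\end{proof}

For example, weight 2 gives only $B = \Qq^\alg[\epsilon]/(\epsilon^2)$, the case of
\eqref{eq:dv}. Weight 3 gives exactly two classes:
\[ \Qq^\alg[\epsilon]/(\epsilon^3) \qquad \text{and} \qquad
   \Qq^\alg[\epsilon_1,\epsilon_2]/(\epsilon_1,\epsilon_2)^2. \]
The first corresponds to a derivation together with its square, and the second
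to two independent derivations.

\section{What remains}
Theorem~\ref{thm:thick} is unconditional, and Theorem~\ref{thm:canonical} covers all
unstable dp-finite fields of characteristic 0. Two points are not settled here.

First, Theorem~\ref{thm:split} assumes characteristic 0 and divisibility. Both are
used in Lemma~\ref{lem:smooth}. We do not know exactly which thickenings acquire a
continuous coefficient field in an elementary extension.

Second, Proposition~\ref{prop:types} treats only algebras defined over $\Qq^\alg$. When
the moduli of $A$ are transcendental, the $L$-algebra structure may depend on the
choice of coefficient field. We have not determined when two such algebras give
locally equivalent topologies.

\end{document}
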